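\documentclass{amsart}
\usepackage{amsmath,amssymb,amsbsy,amsfonts}
\usepackage[margin=2cm]{geometry}

\def\diver{\mathop{\mathrm{div}}\nolimits}
\def\curl{\mathop{\mathrm{curl}}\nolimits}
\def\esssup{\mathop{\mathrm{ess\,sup}}}
\def\bv{\boldsymbol{v}}
\def\bu{\boldsymbol{u}}
\def\bb{\boldsymbol{b}}
\def\bff{\boldsymbol{f}}
\def\bg{\boldsymbol{g}}
\def\bn{\boldsymbol{n}}
\def\bo{\boldsymbol{0}}
\def\bphi{\boldsymbol{\varphi}}
\def\bS{\mathsf{S}}
\def\bD{\mathsf{D}}
\def\bN{\mathsf{N}}
\def\bH{\mathsf{H}}
\def\bG{\mathsf{G}}
\def\bF{\mathsf{F}}
\def\dd{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{Remarkno}{Remark}

\title[A melting model for non-Newtonian fluids]{Analysis of a sharp-interface melting model for shear-thinning and viscoplastic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

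\begin{document}

\begin{abstract}
We study the three-dimensional two-phase Stefan problem for a material whose solid phase is at rest and whose liquid phase is an incompressible non-Newtonian fluid. The viscous stress has $p$-growth in the shear rate, may include a yield stress, and may become unbounded as the temperature approaches the melting point. We construct global weak solutions for large data and every $p>6/5$, provided that no liquid is initially at the melting temperature. We also prove that neither a mushy region nor liquid at the melting temperature is ever created. Thus the equations of motion hold in an open set, and the velocity vanishes almost everywhere outside it. This dichotomy yields the strong compactness of the velocity that a nonlinear constitutive law requires. The same argument gives weak solutions for such fluids in an arbitrary bounded open subset of space-time.
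\end{abstract}

\maketitle

\section{Melting and freezing of complex fluids -- formulation of the problem}
Lava, molten wax and polymer melts have two features in common. They freeze and melt while they flow, so that the region occupied by the liquid is one of the unknowns. In addition, their viscosity depends strongly on the shear rate and the temperature, and they often possess a yield stress. In this paper we analyse a model that contains both effects.

We assume that the two phases have the same constant density, scaled to one, and we neglect viscous heating. The material fills a container $\Omega\subset\R^3$, and we write $Q:=(0,T)\times\Omega$. In the part $L\subset Q$ occupied by the liquid, the velocity $\bv$ and the pressure $q$ satisfy
\begin{equation}\label{NS}
\partial_t\bv+\diver(\bv\otimes\bv)-\diver\bS+\nabla q=\bff(\theta),\qquad \diver\bv=0.
\end{equation}
Here $\theta$ is the temperature, measured from the melting point, $\bff(\theta)$ is the buoyancy force and $\bS$ is the viscous stress. Two further ingredients are needed: a constitutive law for $\bS$, and a law that determines $L$.

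\subsection{Viscosity models: dependence on the shear rate and the temperature}
Let $\bD\bv$ denote the symmetric velocity gradient. We consider the relation
\begin{equation}\label{law}
\bS=\bS_0(\theta,\bD\bv)+\tau(\theta)\bN,\qquad |\bN|\le 1,\qquad \bN\cdot\bD\bv=|\bD\bv|,
\end{equation}
where $\bS_0$ is monotone in its second argument and $\tau\ge0$ is the yield stress. The choice $\bS_0(\theta,\bD)=\nu(\theta)|\bD|^{p-2}\bD$ gives the power-law fluids if $\tau=0$, and the Bingham and Herschel--Bulkley fluids if $\tau>0$. A melt may stiffen considerably before it freezes, so we impose no upper bound on $\nu(\theta)$ or $\tau(\theta)$ as $\theta\to0_+$.

In a fixed domain, weak solutions for power-law fluids were obtained for all $p>6/5$ by Diening, R\r{u}\v{z}i\v{c}ka \& Wolf \cite{DRW}; see also \cite{BDS}. This is the range in which $W^{1,p}$ is compactly embedded in $L^2$. Domains that move in a prescribed and regular way were treated by N\"agele \& R\r{u}\v{z}i\v{c}ka \cite{NR}. For Newtonian fluids in prescribed moving domains we refer to \cite{FS} and, for very general domains, to \cite{Ne}.

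\subsection{Phase change models}
The state of the material is described by its enthalpy $w$. Let $c_l,c_s>0$ be the heat capacities of the phases and $\ell>0$ the latent heat, and write $s^\pm:=\max(\pm s,0)$. The temperature $\theta$ and the liquid fraction $\chi$ are given by
\begin{equation}\label{state}
\theta=\Theta(w):=\frac{(w-\ell)^+}{c_l}-\frac{w^-}{c_s},\qquad \chi:=\frac{\min(w^+,\ell)}{\ell},\qquad\text{so that}\qquad w=c_l\theta^+-c_s\theta^-+\ell\chi .
\end{equation}
The material is solid where $w\le0$, mushy where $0<w<\ell$, and liquid where $w\ge\ell$. After a rescaling of the temperature in each phase, both conductivities are equal to one and the balance of energy reads
\begin{equation}\label{heat}
\partial_t w+\diver(w\bv)-\Delta\theta=0\qquad\text{in }Q.
\end{equation}
In the sense of distributions, \eqref{heat} contains the Stefan condition on the interface.

The analysis of the coupled problem goes back to Cannon, DiBenedetto \& Knightly \cite{CDK1,CDK2} and DiBenedetto \& Friedman \cite{DF}, whose results cover steady and planar Newtonian flows. There, the continuity of the temperature makes $\{\theta>0\}$ an open set in which \eqref{NS} can be posed. In three dimensions the velocity is in general too rough for this. DiBenedetto \& O'Leary \cite{DO} treated the Stokes system by means of a partial continuity result. Fukao \& Kenmochi \cite{FK} regularized the interface, and Barbu, Ciotir \& Danaila \cite{BCD} either prescribed the velocity or smoothed the enthalpy. The work closest to ours is that of Rodrigues \& Urbano \cite{RU}, who considered dilatant fluids with an exponent large enough to restore the continuity of the temperature. We know of no existence result for the unsteady three-dimensional problem with a shear-thinning or viscoplastic liquid.

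The set $\{\theta=0\}$ is a separate issue, since the usual weak formulation prescribes the velocity only on $\{\theta>0\}$ and $\{\theta<0\}$. Without convection the mushy region does not grow, see G\"otz \& Zaltzman \cite{GZ}. With convection, O'Leary \cite{OL} showed that the enthalpy is constant in time almost everywhere in the mushy region. We shall also have to control the set $\{w=\ell\}$ of liquid at the melting temperature, which is free to move.

\subsection{The complete model}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T\in(0,\infty)$, and let $\Gamma$ be a relatively open, possibly empty, subset of $\partial\Omega$. We look for $w$, $\bv$, $\bS$ and $L=\{\theta>0\}$ such that \eqref{state}, \eqref{heat} hold in $Q$, and \eqref{NS}, \eqref{law} hold in $L$. The rest of the material does not move, and the liquid adheres to it and to the container:
\begin{equation}\label{rest}
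\bv=\bo\quad\text{in }Q\setminus L\quad\text{and on }(0,T)\times\partial\Omega .
\end{equation}
With $\bn$ denoting the outward normal, the remaining boundary and initial conditions are
\begin{equation}\label{BC}
\theta=\theta_b\ \text{ on }\Gamma,\qquad \nabla\theta\cdot\bn=0\ \text{ on }\partial\Omega\setminus\Gamma,\qquad w(0)=w_0,\qquad \bv(0)=\bv_0 .
\end{equation}

\subsection{Assumptions on the parameters and the data}
We suppose that the following conditions hold with some constant $K\ge1$, which may be arbitrarily large.
\begin{itemize}
\item[(A1)] The functions $\bS_0:(0,K]\times\R^{3\times3}_{\rm sym}\to\R^{3\times3}_{\rm sym}$ and $\tau:(0,K]\to[0,\infty)$ are continuous, and $\bS_0(\cdot,0)=0$. There are $p\in(6/5,\infty)$ and a continuous function $\kappa$ on $(0,K]$ such that, for all $s\in(0,K]$ and $\bD\ne\tilde\bD$,
\begin{gather*}
\bS_0(s,\bD)\cdot\bD\ge K^{-1}|\bD|^p-K,\qquad |\bS_0(s,\bD)|\le\kappa(s)(1+|\bD|)^{p-1},\\
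(\bS_0(s,\bD)-\bS_0(s,\tilde\bD))\cdot(\bD-\tilde\bD)>0 .
\end{gather*}
\item[(A2)] The force $\bff:\R\to\R^3$ is continuous.
\item[(A3)] The function $\theta_b$ is Lipschitz continuous on $\overline Q$, and $w_0\in L^\infty(\Omega)$. With $\theta_0:=\Theta(w_0)$ we have $|\theta_b|\le K$ and $|\theta_0|\le K$.
\item[(A4)] The set $\{w_0=\ell\}$ has measure zero.
\end{itemize}
Condition (A4) says that the initial liquid is warmer than the melting point. Solid at the melting temperature and an initial mushy region are allowed, and the initial phases may be arbitrary measurable sets.

\subsection{The main results}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$ for the spatial $L^r$ and $W^{1,r}$ norms, $r':=r/(r-1)$, and $|E|$ and $1_E$ for the measure and the characteristic function of a set $E$. For an open subset $U$ of $\Omega$ or of $Q$, the space $\mathcal D_{\diver}(U)$ consists of the smooth solenoidal vector fields with compact support in $U$. For $U\subset\Omega$, its closure in $L^2(\Omega)^3$ is denoted by $L^2_{\diver}(U)$. The closure of $\mathcal D_{\diver}(\Omega)$ in $W^{1,p}(\Omega)^3$ is $W^{1,p}_{0,\diver}$, and $V:=\{z\in W^{1,2}(\Omega):z=0\text{ on }\Gamma\}$.

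\begin{Theorem}\label{T1}
Assume {\rm (A1)--(A4)}. Let $\Omega_0$ be the union of all open balls in $\Omega$ on which $\theta_0$ has a positive essential infimum, and let $\bv_0\in L^2_{\diver}(\Omega_0)$. Then there exist an open set $L\subset Q$ and functions $w$, $\theta=\Theta(w)$, $\bv$, $\bS$ with
\begin{align}
&w\in L^\infty(Q),\qquad \theta-\theta_b\in L^2(0,T;V),\label{sp1}\\
&\bv\in L^\infty(0,T;L^2_{\diver}(\Omega))\cap L^p(0,T;W^{1,p}_{0,\diver}),\qquad \bS\in L^{p'}_{loc}(L;\R^{3\times3}_{\rm sym}),\label{sp2}
\end{align}
which solve \eqref{NS}--\eqref{BC} in the following sense.
\begin{itemize}
\item[(i)] $L$ is the largest open subset of $Q$ in which $\theta>0$ almost everywhere, and $\theta$ is locally bounded away from zero in $L$. For almost all $(t,x)\in Q\setminus L$ we have $\bv(t,x)=\bo$, and
\begin{equation}\label{dich}
\text{either}\quad w(t,x)\le0\qquad\text{or}\quad w(t,x)=w_0(x)\in(0,\ell).
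\end{equation}
\item[(ii)] For all $z\in\mathcal C^1([0,T];V)$ with $z(T)=0$,
\begin{equation}\label{wheat}
\int_Q -w\,\partial_tz-w\bv\cdot\nabla z+\nabla\theta\cdot\nabla z\dd x\dd t=(w_0,z(0)).
\end{equation}
\item[(iii)] The relation \eqref{law} holds almost everywhere in $L$, and for all $\bphi\in\mathcal D_{\diver}(L)$,
\begin{equation}\label{wNS}
\int_L-\bv\cdot\partial_t\bphi+(\bS-\bv\otimes\bv)\cdot\nabla\bphi\dd x\dd t=\int_L\bff(\theta)\cdot\bphi\dd x\dd t .
\end{equation}
\item[(iv)] For $t$ outside a set of measure zero, $\|\bv(t)-\bv_0\|_2\to0$ as $t\to0_+$, and
\begin{equation}\label{EI}
\frac12\|\bv(t)\|_2^2+\int_{L\cap((0,t)\times\Omega)}\bS\cdot\bD\bv\dd x\dd s\le\frac12\|\bv_0\|_2^2+\int_0^t(\bff(\theta),\bv)\dd s .
\end{equation}
\end{itemize}
\end{Theorem}

If there is no mushy region initially, then \eqref{dich} says that $\chi=1_L$ almost everywhere, so the interface remains sharp for all time. The part of the proof that concerns the fluid uses no information on the boundary of $L$, and it also gives the following result for isothermal flows.

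\begin{Theorem}\label{T2}
Assume {\rm (A1)}, let $\theta\in(0,K]$ be a constant and $\bg\in L^\infty(Q)^3$. Let $L\subset Q$ be an arbitrary open set, let $\Omega_0$ be the union of all open balls $B$ such that $(0,t_1)\times B\subset L$ for some $t_1>0$, and let $\bv_0\in L^2_{\diver}(\Omega_0)$. Then there exist $\bv$ and $\bS$ as in \eqref{sp2} such that $\bv=\bo$ almost everywhere in $Q\setminus L$, and {\rm (iii)}, {\rm (iv)} hold with $\bg$ in place of $\bff(\theta)$.
\end{Theorem}

The main obstacle is that \eqref{NS}, known only locally in $L$, does not make the velocity compact in time. If $h$ is harmonic, then the fields $\sin(nt)\nabla h(x)$ are orthogonal to all solenoidal test functions with compact support. Such oscillations do not affect the weak limit of a linear stress, but they do change the weak limit of a nonlinear one. We exclude them by noting that a solenoidal field in $W^{1,p}_0(\Omega)^3$ that is irrotational in an open set, and vanishes almost everywhere outside it, must be zero. To use this, we have to show that almost every point of $Q$ either has a neighbourhood in which the approximate solutions are liquid, or carries a positive solid fraction. This is the content of Lemmas \ref{L-open} and \ref{L-dich}.

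\section{Analytical framework}
We rely on two published results. The first is a consequence of the solenoidal parabolic Lipschitz truncation, and is proved by Breit, Diening \& Schwarzacher in \cite[Section 2]{BDS}. Multiples of a cylinder are taken with respect to its centre.

\begin{Lemma}\label{L-Lip}
Let $p>6/5$, $1<\sigma<\min(p,p')$ and $Q_0=I\times B$, where $I$ is a bounded interval and $B\subset\R^3$ is a ball. Let $\bu^n$ be solenoidal and bounded in $L^\infty(I;L^2(B)^3)$. Assume that $\bu^n\rightharpoonup\bo$ weakly in $L^p(I;W^{1,p}(B)^3)$, that $\bH^n\rightharpoonup0$ weakly in $L^{p'}(Q_0)^{3\times3}$, that $\bu^n$ and $\bG^n$ tend to zero strongly in $L^\sigma(Q_0)$, and that
$$
\int_{Q_0}\bu^n\cdot\partial_t\bphi\dd x\dd t=\int_{Q_0}(\bH^n+\bG^n)\cdot\nabla\bphi\dd x\dd t\qquad\text{for all }\bphi\in\mathcal D_{\diver}(Q_0).
$$
Let $\zeta\in\mathcal D(\frac16Q_0)$ satisfy $1_{\frac18Q_0}\le\zeta\le1$. Then, for all large $k\in\mathbb N$, there are open sets $O^{n,k}$ with $\limsup_{n\to\infty}|O^{n,k}|\le C2^{-k}$ such that, for every $\bF\in L^{p'}(Q_0)^{3\times3}$,
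$$
\limsup_{n\to\infty}\Big|\int_{Q_0\setminus O^{n,k}}(\bH^n+\bF)\cdot\nabla\bu^n\,\zeta\dd x\dd t\Big|\le C(\bF)\,2^{-k/p}.
$$
The constants do not depend on $k$.
\end{Lemma}

The second is taken from Ambrosio, Ponce \& Rodiac \cite[Theorem 1.1]{APR}. We denote by $m_a$ the density of the absolutely continuous part of a measure $m$.

\begin{Lemma}\label{L-APR}
If $W\in L^1_{loc}(\Omega)$ and $\Delta W$ is a locally finite measure, then $(\Delta W)_a=0$ almost everywhere on $\{W=0\}$.
\end{Lemma}

\section{Uniform a priori estimates}\label{S-apriori}
In this section we study the balance of energy with a given velocity and a regularized enthalpy. For $n\in\mathbb N$ we set
$$
H_n(s):=\min(1,(1+ns)^+),\qquad \beta_n(s):=c_ls^+-c_ss^-+\ell H_n(s).
$$
The function $\beta_n$ is increasing and bi-Lipschitz, and $|\Theta(\beta_n(s))-s|\le1/n$. For a bounded field $\bb\in L^\infty(0,T;L^2_{\diver}(\Omega))$ we consider
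\begin{equation}\label{heatn}
\partial_t\beta_n(\theta)+c_l\diver(\theta^+\bb)-\Delta\theta=0,\qquad \beta_n(\theta)(0)=w_0,
\end{equation}
with the boundary conditions from \eqref{BC}. Only the sensible heat of the liquid is convected in \eqref{heatn}. This agrees with \eqref{heat} when the velocity vanishes on $\{w<\ell\}$.

Problem \eqref{heatn} is uniformly parabolic. It has a weak solution with $\theta-\theta_b\in L^2(0,T;V)$ and $\partial_t\beta_n(\theta)\in L^2(0,T;V^*)$. For this, and for the chain rule for the time derivative, see \cite{AL}. No constant in this section depends on $n$ or on $\|\bb\|_{L^\infty(Q)}$.

\begin{Lemma}[Maximum principle and energy bound]\label{L-max}
We have $|\theta|\le K$. The norms of $\theta$ in $L^2(0,T;W^{1,2}(\Omega))$ and of $\partial_t\beta_n(\theta)$ in $L^2(0,T;V^*)$ are bounded in terms of the data and $\|\bb\|_{L^2(Q)}$.
\end{Lemma}
\begin{proof}
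By (A3), $|\beta_n^{-1}(w_0)|\le K$. We test \eqref{heatn} by $(\theta-K)^+$ and by $-(\theta+K)^-$. The convective term vanishes in both cases, and we get $|\theta|\le K$. Next we test by $\theta-\theta_b$. The contribution of the time derivative is bounded, because $\theta$, $\beta_n(\theta)$, $\theta_b$ and $\partial_t\theta_b$ are bounded. The convective term is at most $c_lK\|\bb\|_2\|\nabla(\theta-\theta_b)\|_2$. This gives the bound on $\nabla\theta$, and the last bound follows from the equation.
\end{proof}

\begin{Lemma}[One-phase inequalities]\label{L-Kato}
In $\mathcal D'(Q)$ we have
$$
c_l\big(\partial_t\theta^++\diver(\theta^+\bb)\big)\le\Delta\theta^+,\qquad c_s\,\partial_t(\theta+\tfrac1n)^-\le\Delta(\theta+\tfrac1n)^- .
$$
\end{Lemma}
\begin{proof}
Let $0\le z\in\mathcal D(Q)$. We test \eqref{heatn} by $z\min(1,\theta^+/\varepsilon)$, discard the nonnegative term containing $|\nabla\theta|^2$, and let $\varepsilon\to0_+$. Since $\beta_n'=c_l$ on $(0,\infty)$, this gives the first inequality. For the second we test by $-z\min(1,(\theta+\frac1n)^-/\varepsilon)$, and use that $\beta_n'(\theta)=c_s$ and $\nabla\theta^+=0$ where $\theta<-1/n$.
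\end{proof}

The next lemma says that a cylinder which is mostly liquid contains no solid near its centre. It is proved by De Giorgi's iteration. For this method in the present problem see \cite{DO}, and for supercritical solenoidal drifts see \cite{Zh,AD}. We need a version in which the drift is only square integrable in space and $\delta$ does not depend on the level $\lambda$.

\begin{Lemma}[Local lower bound for $\theta$]\label{L-DG}
For every $\Lambda>0$ there is a $\delta=\delta(\Lambda,K,c_l,c_s,\ell)\in(0,1]$ with the following property. Let $0<t_1\le2$ and $0<\lambda\le1$. Let $\theta\in L^2(0,t_1;W^{1,2}(B_1))$, $|\theta|\le K$, solve the differential equation in \eqref{heatn} in $(0,t_1)\times B_1$, with $\bb$ bounded and solenoidal. If
\begin{equation}\label{DGhyp}
\|\bb\|_{L^6(0,t_1;L^2(B_1))}\le\Lambda,\qquad |\{\theta<\lambda\}|\le\delta,\qquad |\{\theta<0\}|\le\lambda^{10},
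\end{equation}
then $\theta\ge\lambda/2$ almost everywhere in $(\frac12,t_1)\times B_{1/2}$. If also $\theta(0)\ge\lambda$ in $B_1$, then $\theta\ge\lambda/2$ almost everywhere in $(0,t_1)\times B_{1/2}$.
\end{Lemma}
\begin{proof}
For $j\ge0$ we choose cut-off functions $0\le\zeta_j\le1$ that vanish near $\partial B_1$, satisfy $|\nabla\zeta_j|+|\partial_t\zeta_j|\le C2^j$, and are equal to one on the support of $\zeta_{j+1}$ and on the cylinder in the conclusion. For the first assertion they vanish near $t=0$, and for the second they do not depend on $t$. We set $k_j:=\frac\lambda2(1+2^{-j})$ and
\begin{gather*}
g_j:=\frac{(k_j-\theta)^+}{\lambda},\qquad \hat g_j:=\frac{(k_j-\theta^+)^+}{\lambda}\le\min(g_j,1),\qquad A_j:=\{\theta<k_j\}\cap\mathop{\rm supp}\zeta_j,\\
E_j:=\esssup_{t\in(0,t_1)}\|\zeta_jg_j\|_2^2+\int_0^{t_1}\|\nabla(\zeta_jg_j)\|_2^2\dd t .
\end{gather*}
We test the equation by $-\lambda^{-1}g_j\zeta_j^2$. The time derivative produces $\zeta_j^2\,\partial_t\Psi_j$, where
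$$
\Psi_j:=\lambda^{-2}\int_\theta^\infty(k_j-s)^+\beta_n'(s)\dd s,\qquad C^{-1}g_j^2\le\Psi_j\le C\,1_{\{\theta<k_j\}}+C\lambda^{-2}\,1_{\{\theta<0\}}.
$$
In both cases $\zeta_j^2\Psi_j=0$ at $t=0$. The convective term is $\frac12c_l\zeta_j^2\,\bb\cdot\nabla\hat g_j^2$, and we integrate it by parts. By \eqref{DGhyp}, $|A_j|\le1$ and $\lambda^{-2}|A_j\cap\{\theta<0\}|\le|A_j|^{4/5}$. Hence
\begin{equation}\label{Cacc}
E_j\le C4^j|A_j|^{4/5}+C2^j\int_{A_j}|\bb|\,\hat g_j^2\dd x\dd t .
\end{equation}
In particular, $E_0\le C(1+\Lambda)\delta^{1/2}$.

Let $h:=(\zeta_jg_j-2^{-j-2})^+$. On $A_{j+1}$ we have $h=g_{j+1}>0$. The parabolic embedding $\int(\zeta_jg_j)^{10/3}\dd x\dd t\le CE_j^{5/3}$ gives
$$
|A_{j+1}|\le C2^{10j/3}E_j^{5/3},\qquad \int_0^{t_1}\|h\|_2^2\dd t\le C2^{4j/3}E_j^{5/3}.
$$
From $\|h\|_4^2\le C\|h\|_2^{1/2}\|\nabla h\|_2^{3/2}$ and H\"older's inequality in time, with exponents $6$, $12$ and $4/3$, we obtain
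\begin{align*}
\int_{A_{j+1}}|\bb|\,\hat g_{j+1}^2\dd x\dd t&\le\int_0^{t_1}\|\bb\|_2\|h\|_4^2\dd t\le C\Lambda\Big(\int_0^{t_1}\|h\|_2^6\dd t\Big)^{1/12}E_j^{3/4}\\
&\le C\Lambda E_j^{11/12}\Big(\int_0^{t_1}\|h\|_2^2\dd t\Big)^{1/12}\le C\Lambda2^{j/9}E_j^{19/18}.
\end{align*}
Thus \eqref{Cacc} yields $E_{j+1}\le C(1+\Lambda)32^j(E_j^{19/18}+E_j^{4/3})$. If $\delta$ is small enough, induction gives $E_j\le32^{-18j}E_0$. Therefore $E_j\to0$, which proves both assertions.
\end{proof}

\section{Proof of the main Theorems}
We pose the momentum equation in all of $Q$ and penalize the velocity outside the liquid, as in \cite{FS,CDK2}. Following \cite[Section 4]{BGSS}, we also add a damping term that makes the velocity an admissible test function. With
$$
\bS_n(s,\bD):=\bS_0(s,\bD)+\tau(s)\frac{\bD}{\sqrt{|\bD|^2+n^{-2}}},\qquad \bS^n:=\bS_n(\vartheta^n,\bD\bv^n)\qquad(n\ge1),
$$
the approximate momentum equation is
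\begin{equation}\label{NSn}
\frac{\rm d}{{\rm d}t}(\bv^n,\bphi)+(\bS^n-\bv^n\otimes\bv^n,\nabla\bphi)+\big(\tfrac1n|\bv^n|^{2p'-2}\bv^n+n\,a^n\bv^n,\bphi\big)=(\bg^n,\bphi),\qquad \bv^n(0)=\bv_0,
\end{equation}
for all $\bphi\in\mathcal D_{\diver}(\Omega)$. For Theorem \ref{T1} we take
\begin{equation}\label{couple}
a^n:=1-H_n(\theta^n),\qquad \vartheta^n:=\max(\theta^n,\tfrac1n),\qquad \bg^n:=\bff(\theta^n),
\end{equation}
where $\theta^n$ solves \eqref{heatn} with the delayed drift
\begin{equation}\label{drift}
\bb^n(t):=P_n\bv^n(t-\tfrac1n)\quad\text{for }t>\tfrac1n,\qquad \bb^n(t):=\bo\quad\text{for }t\le\tfrac1n .
\end{equation}
Here $P_n$ is the $L^2$-orthogonal projection onto the span of the first $n$ members of a fixed sequence in $\mathcal D_{\diver}(\Omega)$ that is dense in $L^2_{\diver}(\Omega)$. Subsequences are not relabelled.

\subsection{Solvability of the approximating problem}
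Suppose first that measurable functions $a^n:Q\to[0,1]$, $\vartheta^n:Q\to[\frac1n,K]$ and a bounded $\bg^n$ are given. Then \eqref{NSn} has a solution
$$
\bv^n\in\mathcal C([0,T];L^2_{\diver}(\Omega))\cap L^p(0,T;W^{1,p}_{0,\diver})\cap L^{2p'}(Q)^3,
$$
and for all $t$,
\begin{equation}\label{EIn}
\frac12\|\bv^n(t)\|_2^2+\int_0^t\!\!\int_\Omega\bS^n\cdot\bD\bv^n+\frac1n|\bv^n|^{2p'}+n\,a^n|\bv^n|^2\dd x\dd s=\frac12\|\bv_0\|_2^2+\int_0^t(\bg^n,\bv^n)\dd s .
\end{equation}
This is the classical combination of monotonicity and compactness, see \cite[Chapter 2]{Li}. Indeed, the Galerkin approximations satisfy \eqref{EIn} and converge in $L^2(Q)$ by the Aubin--Lions lemma. The convective term lies in $L^{p'}(Q)$, so the limit can be used as a test function, and Minty's argument identifies the stress.

The coupled problem is solved successively on time intervals of length $1/n$. On each of them $\bb^n$ is already known, bounded and solenoidal. We solve first \eqref{heatn}, and then \eqref{NSn} with the coefficients \eqref{couple}.

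By Lemma \ref{L-max} and (A2), the forces $\bg^n$ are uniformly bounded. Hence \eqref{EIn}, (A1), Korn's inequality and interpolation give a constant $M$, independent of $n$, such that
\begin{equation}\label{unif}
\sup_{t}\|\bv^n(t)\|_2+\int_0^T\|\bv^n\|_{1,p}^p\dd t+\int_Q|\bv^n|^{5p/3}+\frac1n|\bv^n|^{2p'}+n\,a^n|\bv^n|^2\dd x\dd t\le M.
\end{equation}
In particular $\|\bb^n(t)\|_2\le M$, so the bounds of Lemma \ref{L-max} are uniform as well.

\subsection{The limit in the balance of energy}
Let $w^n:=\beta_n(\theta^n)$. We may assume that $\bv^n$ converges weakly$^*$ to some $\bv$ in the space in \eqref{sp2}. Then $\bb^n\rightharpoonup\bv$ weakly in $L^2(Q)^3$. By Lemma \ref{L-max} and the Arzel\`a--Ascoli theorem, we may also assume that
\begin{equation}\label{conw}
w^n(t)\rightharpoonup^*w(t)\quad\text{weakly$^*$ in }L^\infty(\Omega)\text{ for every }t\in[0,T].
\end{equation}
Consequently $w^n\to w$ strongly in $L^2(0,T;W^{1,2}(\Omega)^*)$, and $\int_Q(w^n-w)\theta^n\dd x\dd t\to0$. We define $\theta$ and $\chi$ by \eqref{state}. Since $\Theta$ is nondecreasing and Lipschitz continuous, and $|\Theta(w^n)-\theta^n|\le1/n$,
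$$
\int_Q|\Theta(w^n)-\theta|^2\dd x\dd t\le C\int_Q(\Theta(w^n)-\theta)(w^n-w)\dd x\dd t\to0 .
$$
Thus $\theta^n\to\theta$ strongly in $L^2(Q)$, weakly in $L^2(0,T;W^{1,2}(\Omega))$ and, for a subsequence, almost everywhere. We obtain \eqref{sp1} and, for all $z$ as in (ii),
\begin{equation}\label{heatlim}
\int_Q-w\,\partial_tz-c_l\theta^+\bv\cdot\nabla z+\nabla\theta\cdot\nabla z\dd x\dd t=(w_0,z(0)).
\end{equation}
Note that $\diver(\theta^+\bv)=\bv\cdot\nabla\theta^+\in L^1(Q)$. By Lemma \ref{L-Kato}, the distributions
\begin{equation}\label{mu}
\mu_+:=\Delta\theta^+-c_l(\partial_t\theta^++\bv\cdot\nabla\theta^+),\qquad \mu_-:=\Delta\theta^--c_s\partial_t\theta^-
\end{equation}
are nonnegative, so they are locally finite measures on $Q$. They are the rates of melting and of freezing, since \eqref{heatlim} gives
\begin{equation}\label{chi}
\ell\,\partial_t\chi=\mu_+-\mu_- .
\end{equation}

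We define $L$ as the union of all open subsets of $Q$ in which $\theta>0$ almost everywhere. Countably many of them cover $L$, so $\theta>0$ almost everywhere in $L$.

\begin{Lemma}[The liquid region]\label{L-open}
The following assertions hold.
\begin{itemize}
\item[(a)] For every compact set $E\subset L$ there is a $\lambda>0$ such that $\theta^n\ge\lambda$ almost everywhere in $E$ for all large $n$.
\item[(b)] $\theta\le0$ almost everywhere in $Q\setminus L$.
\item[(c)] For every compact set $E\subset\Omega_0$ there are $\lambda,t_0>0$ such that $\theta^n\ge\lambda$ almost everywhere in $(0,t_0)\times E$ for all $n$.
\end{itemize}
\end{Lemma}
\begin{proof}
For $(t,x)\in Q$ and small $r$ let $Q_r:=(t-r^2,t+r^2)\times B_r(x)$. Parabolic rescaling maps $Q_r$ onto $(0,2)\times B_1$ and preserves the form of \eqref{heatn}, with the drift multiplied by $r$. The norm $\Lambda_n$ of the rescaled drift in $L^6(0,2;L^2(B_1))$ satisfies
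\begin{equation}\label{Lam}
\Lambda_n^6=r^{-5}\int_{t-r^2}^{t+r^2}\|\bb^n\|_{L^2(B_r(x))}^6\dd s\le M^4r^{-5}\int_{Q_r}|\bb^n|^2\dd y\dd s .
\end{equation}
Moreover, by the pointwise convergence of $\theta^n$, for every $\lambda\ge0$ we have
\begin{equation}\label{lev}
\limsup_{n\to\infty}|\{\theta^n<\lambda\}\cap Q_r|\le|\{\theta\le\lambda\}\cap Q_r| .
\end{equation}

(a) Let $(t,x)\in L$ and fix $r$ with $Q_r\subset L$. Then $\Lambda_n\le\Lambda:=(2r^{-3})^{1/6}M$, and we take the corresponding $\delta$ from Lemma \ref{L-DG}. Since $|\{\theta\le0\}\cap Q_r|=0$, there is a $\lambda\in(0,1]$ with $|\{\theta\le\lambda\}\cap Q_r|<\delta r^5$. By \eqref{lev}, used at the levels $\lambda$ and $0$, condition \eqref{DGhyp} holds for large $n$. Hence $\theta^n\ge\lambda/2$ in a fixed neighbourhood of $(t,x)$, and (a) follows by compactness.

(b) We may assume that $|\bb^n|^2$ converges weakly$^*$ to a finite measure $m$ on $\overline Q$. Almost every $(t,x)$ with $\theta(t,x)>0$ is a Lebesgue point of $\theta$ with respect to the cylinders $Q_r$. By the maximal theorem, almost every such point also satisfies $m(\overline{Q_r})\le C_0r^5$ for all small $r$, with $C_0$ depending on the point. For such a point we set $\Lambda^6:=M^4(C_0+1)$ and $\lambda:=\min(1,\theta(t,x)/2)$, take the corresponding $\delta$, and choose $r$ so small that
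$$
|\{\theta\le\lambda\}\cap Q_r|<\min(\delta,\lambda^{10})\,r^5 .
$$
By \eqref{Lam} and \eqref{lev}, condition \eqref{DGhyp} holds for large $n$. Thus $\theta\ge\lambda/2$ near $(t,x)$, and $(t,x)\in L$.

(c) Let $\theta_0\ge\lambda$ in $B_r(x)\subset\Omega$, with $\lambda\in(0,1]$. Then $\theta^n(0)=\theta_0$ in this ball. We rescale $(0,t_1r^2)\times B_r(x)$, take $\Lambda$ and $\delta$ as in (a), and choose $t_1$ with $t_1|B_1|\le\min(\delta,\lambda^{10})$. The second assertion of Lemma \ref{L-DG} applies, and we conclude by compactness.
\end{proof}

\subsection{The material at the melting temperature}
We come to the central step. Its proof follows the history of a fixed point $x$. We show that the point cannot melt without becoming warm, that once it is in $L$ it cannot leave $L$ without freezing completely, and that it freezes only finitely many times in a compact subinterval of $(0,T)$. We use three classical devices: integration of the temperature in time \cite{Du}, the quadratic barrier of the obstacle problem \cite{Ca}, and Moser's logarithmic estimate \cite{Mo}.

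\begin{Lemma}[Sharpness of the interface]\label{L-dich}
For almost all $(t,x)\in Q\setminus L$, either $w(t,x)\le0$ or $w(t,x)=w_0(x)$.
\end{Lemma}
\begin{proof}
For a function $\eta$ of time and a function or measure $g$ on $Q$, we write $[\eta g]:=\int_0^T\eta g\dd t$. This is a function or a measure on $\Omega$. For $\eta\in\mathcal C^1_c(0,T)$, the relations \eqref{mu} and \eqref{chi} give
\begin{align}
\Delta[\eta\theta^+]&=[\eta\mu_+]-c_l[\eta'\theta^+]+c_l[\eta\,\bv\cdot\nabla\theta^+],\label{I1}\\
\Delta[\eta\theta^-]&=[\eta\mu_-]-c_s[\eta'\theta^-],\label{I2}\\
\ell\,[\eta'\chi]&=[\eta\mu_-]-[\eta\mu_+].\label{I3}
\end{align}
Whenever a statement holds almost everywhere for each $\eta$ in some class, we apply it to a countable $\mathcal C^1$-dense subset of that class. The exceptional set then does not depend on $\eta$.

\smallskip
\emph{Step 1. For almost all $x$, the function $\chi(\cdot,x)$ has locally bounded variation in $(0,T)$.} Let $J$ be a compact subinterval, and let $\eta$ be supported in $J$ with $|\eta|\le1$. By \eqref{I3},
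$$
\ell\,|[\eta'\chi]|\le[1_J(\mu_++\mu_-)]_a<\infty\qquad\text{almost everywhere in }\Omega,
$$
and we take the supremum over $\eta$.

\smallskip
\emph{Step 2. Let $J\subset(0,T)$ be an open interval and $A:=\{x:\theta(\cdot,x)\le0\text{ a.e. in }J\}$. For almost all $x\in A$, the function $\chi(\cdot,x)$ is nonincreasing in $J$.} The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence $\theta^+=0$ and $\nabla\theta^+=0$ almost everywhere in $J\times A$. Let $0\le\eta\in\mathcal C^1_c(J)$. Then $[\eta\theta^+]$ and the last two terms in \eqref{I1} vanish almost everywhere on $A$. Lemma \ref{L-APR} gives $[\eta\mu_+]_a=0$ on $A$. By \eqref{I3}, $[\eta'\chi]\ge0$ almost everywhere on $A$, which is the claim.

\smallskip
\emph{Step 3. Let $t\in(0,T)$ and $A:=\{x:\theta(\cdot,x)=0\text{ a.e. in }(0,t)\}$. Then $w=w_0$ almost everywhere in $(0,t)\times A$.} For $\eta\in\mathcal C^1_c([0,t))$, equation \eqref{heatlim} gives
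$$
\Delta[\eta\theta]=-[\eta'(w-w_0)]+c_l[\eta\,\bv\cdot\nabla\theta^+].
$$
As in Step 2, Lemma \ref{L-APR} shows that $[\eta'(w-w_0)]=0$ almost everywhere on $A$. The claim follows, since $\eta'$ is an arbitrary element of $\mathcal C_c([0,t))$.

\smallskip
\emph{Step 4. Let $0<s<t<T$ and $A_{s,t}:=\{y:\theta(\cdot,y)\ge0\text{ a.e. in }(s,t)\}$. If $x$ is a density point of $A_{s,t}$ and $(s,x)\in L$, then $(s,t)\times\{x\}\subset L$.} We choose $\varepsilon\in(0,t-s)$ and a ball $B$ centred at $x$ with $[s-\varepsilon,s+\varepsilon]\times\overline B\subset L$. The function $W:=[1_{(s,t)}\theta^-]\in W^{1,2}(\Omega)$ is bounded and nonnegative, and $\{W=0\}=A_{s,t}$. We first show that
\begin{equation}\label{obst}
\Delta W\ge\ell\,1_{\{W>0\}}\qquad\text{in }B.
\end{equation}
Here it is essential that \eqref{I2} contains no convective term. For large $k$ let $\eta_k\in\mathcal C^1_c(s-\varepsilon,t+\frac1k)$ take values in $[0,1]$, be equal to one on $[s,t]$, and be nonincreasing on $(t,T)$. Since $\theta^-=0$ in $(s-\varepsilon,s)\times B$, we have $[\eta_k'\theta^-]\le0$ and $[\eta_k\theta^-]\to W$ in $B$. Thus \eqref{I2} gives $\Delta W\ge m:=[1_{(s,t)}\mu_-]$ in $B$. On the other hand, by \eqref{I3},
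$$
m_a(y)\ge\ell\sup\big\{[\eta'\chi](y):\ \eta\in\mathcal C^1_c(s,t),\ 0\le\eta\le1\big\}\qquad\text{for almost all }y .
$$
For almost all $y\in B$ with $W(y)>0$, the function $\chi(\cdot,y)$ equals one in $(s,s+\varepsilon)$ and has a Lebesgue point in $(s+\varepsilon,t)$ with value zero. We let $\eta$ rise from zero to one within $(s,s+\varepsilon)$ and drop to zero close to that Lebesgue point. This shows that the supremum is at least one, and proves \eqref{obst}.

Let $\omega(r):=\esssup_{B_r(x)}W$. Since $W$ is subharmonic in $B$, for small $r$ we have
$$
\omega(r)\le\frac1{|B_r|}\int_{B_{2r}(x)}W\dd y\le8\,\frac{|B_{2r}(x)\setminus A_{s,t}|}{|B_{2r}|}\,\omega(2r)\le\frac18\,\omega(2r).
$$
Hence $\omega(r)=O(r^3)$, and we can fix $r$ such that $B_{3r}(x)\subset B$ and $\omega(2r)<\ell r^2/6$. For $y\in B_r(x)$ let $\psi:=\ell\,|\cdot-y|^2/6$, so that $\Delta\psi=\ell$. The function $h:=(W-\psi)^+$, considered in $B_r(y)$, has compact support and vanishes where $W=0$. Testing \eqref{obst} by $h$ gives
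$$
\int_{B_r(y)}|\nabla h|^2=\int_{B_r(y)}\nabla(W-\psi)\cdot\nabla h\le\ell\int_{B_r(y)}\big(1-1_{\{W>0\}}\big)h=0 .
$$
Thus $W\le\psi$ almost everywhere in $B_r(y)$. If $y$ is a Lebesgue point of $W$, this implies $W(y)=0$.

We have shown that $\theta^-=0$ in $U:=(s-\varepsilon,t)\times B_r(x)$. Then $\mu_-=0$ and $\partial_t\chi\ge0$ in $U$. Since $\chi=1$ near the bottom of $U$, we get $\chi=1$ in $U$, and so
$$
c_l\big(\partial_t\theta+\diver(\theta\bv)\big)=\Delta\theta,\qquad \theta\ge0\qquad\text{in }U.
$$
As $\theta\bv\in L^2(U)^3$, we may test this equation by $\zeta^2/(\theta+\alpha)$, where $\alpha\in(0,1)$ and $\zeta\in\mathcal D(B_r(x))$. With $g:=\ln(\theta+\alpha)$, Young's inequality gives
$$
c_l\frac{\rm d}{{\rm d}t}\int\zeta^2g=\int\zeta^2|\nabla g|^2-(2\zeta\nabla\zeta+c_l\zeta^2\bv)\cdot\nabla g\ \ge\ -C\int|\nabla\zeta|^2+\zeta^2|\bv|^2 .
$$
By Lemma \ref{L-open}(a), $\theta$ is bounded away from zero in $(s-\varepsilon,s+\varepsilon)\times B$. Hence $\int\zeta^2g$ is bounded below in $(s-\varepsilon,t)$, uniformly in $\alpha$. Since $g\le\ln(K+1)$, letting $\alpha\to0_+$ shows that $\theta>0$ almost everywhere in $U$. Therefore $U\subset L$.

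\smallskip
\emph{Step 5. Conclusion.} For $x\in\Omega$ let $O:=\{t:(t,x)\in L\}$, which is an open set. Almost every $x$ has the following properties:
\begin{itemize}
\item the conclusions of Steps 1--3 hold at $x$ for all intervals with rational endpoints;
\item $x$ is a density point of every set $A_{s,t}$, with rational $s$ and $t$, to which it belongs;
\item $\theta(\cdot,x)>0$ almost everywhere in $O$, and $\theta(\cdot,x)\le0$ almost everywhere outside $O$.
\end{itemize}
The last property follows from Lemma \ref{L-open}(b). We fix such an $x$.

Let $(t_1,t_2)$ be a component of $O$ with $t_2<T$. Suppose that $\theta(\cdot,x)\ge0$ almost everywhere in $(t_2,t)$ for some rational $t\in(t_2,T)$. Then Step 4, with a rational $s\in(t_1,t_2)$, gives $t_2\in O$, which is false. Thus every right neighbourhood of $t_2$ contains a set of positive measure on which $\theta(\cdot,x)<0$, and hence $\chi(\cdot,x)=0$. By Step 1 the essential one-sided limits exist, and we find
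$$
\chi(t_2-,x)=1,\qquad \chi(t_2+,x)=0 .
$$
By Step 1 again, such endpoints $t_2$ cannot accumulate in $(0,T)$. Each compact subinterval therefore meets only finitely many components of $O$. Up to countably many points, $(0,T)\setminus O$ is then a union of open intervals $J$, each of which starts either at such an endpoint $t_2$ or at $0$.

By Step 2, $\chi(\cdot,x)$ is nonincreasing in each $J$. If $J$ starts at $t_2$, then $\chi(\cdot,x)=0$, that is $w(\cdot,x)\le0$, almost everywhere in $J$. If $J$ starts at $0$, there is a $t_*\in\overline J$ such that $\chi(\cdot,x)>0$ almost everywhere in $(0,t_*)$ and $\chi(\cdot,x)=0$ almost everywhere in the rest of $J$. Since $\chi>0$ implies $\theta\ge0$, we have $\theta(\cdot,x)=0$ in $(0,t_*)$. Step 3 gives $w(\cdot,x)=w_0(x)$ there.
\end{proof}

\subsection{The limit in the balance of linear momentum}
The following lemma serves both theorems, so we state it without reference to the coupling \eqref{couple}.

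\begin{Lemma}[Compactness of the velocity]\label{L-fluid}
Assume {\rm (A1)}. Let $L\subset Q$ and $\Omega_0\subset\Omega$ be open, and let $\bv_0\in L^2_{\diver}(\Omega_0)$. Let $\bv^n$ satisfy \eqref{NSn} and \eqref{EIn}, where $0\le a^n\le1$, $\frac1n\le\vartheta^n\le K$, and $\bg^n\to\bg$ boundedly almost everywhere in $Q$. Suppose that
\begin{itemize}
\item[(H1)] $\vartheta^n\to\theta$ almost everywhere in $L$, and for each compact $E\subset L$ there is a $\lambda>0$ such that $a^n=0$ and $\vartheta^n\ge\lambda$ in $E$ for large $n$;
\item[(H2)] for each compact $E\subset\Omega_0$ there are $\lambda,t_0>0$ such that $a^n=0$ and $\vartheta^n\ge\lambda$ in $(0,t_0)\times E$ for large $n$;
\item[(H3)] $a^n(t)\rightharpoonup^*a(t)$ in $L^\infty(\Omega)$ for almost all $t$, where $a>0$ almost everywhere in $Q\setminus L$.
\end{itemize}
Then a subsequence of $\bv^n$ converges strongly in $L^2(Q)^3$ to a field $\bv$ that vanishes almost everywhere in $Q\setminus L$. Moreover, there is an $\bS$ such that \eqref{sp2}, {\rm (iii)} and {\rm (iv)} hold with $\bg$ in place of $\bff(\theta)$.
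\end{Lemma}
\begin{proof}
The bound \eqref{unif} holds, and by (A1) and (H1) the stresses $\bS^n$ are bounded in $L^{p'}_{loc}(L)$. We may therefore assume that $\bv^n\rightharpoonup^*\bv$ and $\bS^n\rightharpoonup\bS$ in the spaces in \eqref{sp2}. We fix $\sigma$ with $1<\sigma<\min(5p/6,p',(2p')')$. By \eqref{unif},
\begin{equation}\label{damp}
\big\|\tfrac1n|\bv^n|^{2p'-1}\big\|_{L^\sigma(Q)}\le Cn^{-1/(2p')}\to0 .
\end{equation}

\emph{Step 1. Strong convergence.} Let $I\times B$ be a cylinder with closure in $L$, and let $\bphi\in\mathcal D_{\diver}(B)$. For large $n$ the penalty term vanishes there, so \eqref{NSn} shows that $(\bv^n,\bphi)$ is bounded in $W^{1,\sigma}(I)$. Its weak limit is already identified. Hence
\begin{equation}\label{point}
(\bv^n(t),\bphi)\quad\text{converges for every }t\in I .
\end{equation}
By \eqref{unif}, we may also assume that $(a^n(t),|\bv^n(t)|^2)\to0$ for almost all $t$.

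We fix a time $t$ for which this limit and the convergence in (H3) hold, and for which $a(t)>0$ almost everywhere outside the open set $L_t:=\{x:(t,x)\in L\}$. Let $\bu_1$ and $\bu_2$ be weak limits in $W^{1,p}_{0,\diver}$ of two subsequences of $\bv^n(t)$. Since $p>6/5$, both subsequences converge strongly in $L^2(\Omega)^3$. Thus $(a(t),|\bu_i|^2)=0$. It follows that $\bu:=\bu_1-\bu_2$, and with it $\nabla\bu$, vanishes almost everywhere outside $L_t$. By \eqref{point}, every point of $L_t$ is the centre of a ball $B$ such that $\bu$ is orthogonal to $\mathcal D_{\diver}(B)$. Taking curls as test functions, we get $\curl\bu=\bo$ in $L_t$. The extension of $\bu$ by zero belongs to $W^{1,p}(\R^3)^3$, and its divergence and its curl vanish almost everywhere. It is harmonic and has compact support, so $\bu_1=\bu_2$.

For $R>0$ let $J^{n,m}_R$ be the set of times at which both $\|\bv^n\|_{1,p}\le R$ and $\|\bv^m\|_{1,p}\le R$. The preceding paragraph shows that $1_{J^{n,m}_R}(t)\|\bv^n(t)-\bv^m(t)\|_2\to0$ as $n,m\to\infty$, for almost all $t$. By \eqref{unif}, the complement of $J^{n,m}_R$ has measure at most $2MR^{-p}$. Dominated convergence gives
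$$
\limsup_{n,m\to\infty}\|\bv^n-\bv^m\|_{L^2(Q)}^2\le8M^3R^{-p}.
$$
Letting $R\to\infty$, we obtain $\bv^n\to\bv$ in $L^2(Q)^3$, and by \eqref{unif} also in $L^{2\sigma}(Q)^3$. Furthermore, $\int_Qa|\bv|^2=\lim\int_Qa^n|\bv^n|^2=0$, so $\bv=\bo$ almost everywhere in $Q\setminus L$. Passing to the limit in \eqref{NSn} gives \eqref{wNS}.

\smallskip
\emph{Step 2. The constitutive relation.} Let $Q_0=I\times B$ have its closure in $L$. We apply Lemma \ref{L-Lip} with $\bu^n:=\bv^n-\bv$, $\bH^n:=\bS^n-\bS$ and
$$
\bG^n:=\bv\otimes\bv-\bv^n\otimes\bv^n+\nabla\Delta_B^{-1}\big(\bg^n-\bg-\tfrac1n|\bv^n|^{2p'-2}\bv^n\big),
$$
where $\Delta_B$ is the Dirichlet Laplacian in $B$. By Step 1 and \eqref{damp}, $\bG^n\to0$ in $L^\sigma(Q_0)$. To handle the dependence of the stress on a second unknown, we compare $\bS^n$ with $\bS_n(\vartheta^n,\bD\bv)$, as in \cite[Section 4.4]{BGSS}. By (H1) and dominated convergence, this tensor converges strongly in $L^{p'}(Q_0)$ to some $\bS^*$, and we take $\bF:=\bS-\bS^*$. Since the regularized yield stress is monotone,
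$$
0\le e_n:=\big(\bS_0(\vartheta^n,\bD\bv^n)-\bS_0(\vartheta^n,\bD\bv)\big)\cdot\bD\bu^n\le\big(\bS^n-\bS_n(\vartheta^n,\bD\bv)\big)\cdot\nabla\bu^n .
$$
Lemma \ref{L-Lip} gives $\limsup_n\int_{\frac18Q_0\setminus O^{n,k}}e_n\le C2^{-k/p}$. As $e_n$ is bounded in $L^1(Q_0)$, H\"older's inequality yields
$$
\limsup_{n\to\infty}\int_{\frac18Q_0}\sqrt{e_n}\dd x\dd t\le C\big(2^{-k/(2p)}+2^{-k/2}\big)\overset{k\to\infty}{\longrightarrow}0 .
$$
Countably many cylinders $\frac18Q_0$ cover $L$. For a subsequence, therefore, $e_n\to0$ almost everywhere in $L$. The continuity and strict monotonicity of $\bS_0$, together with $\vartheta^n\to\theta>0$, imply that $\bD\bv^n\to\bD\bv$ almost everywhere in $L$.

Let $\bN$ be a weak$^*$ limit of $\bD\bv^n/\sqrt{|\bD\bv^n|^2+n^{-2}}$ in $L^\infty(L)$. Then $|\bN|\le1$, and $\bN=\bD\bv/|\bD\bv|$ where $\bD\bv\ne0$. By Vitali's theorem, $\bS=\bS_0(\theta,\bD\bv)+\tau(\theta)\bN$. This proves \eqref{law}.

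\smallskip
\emph{Step 3. The energy inequality and the initial datum.} The function $\bS^n\cdot\bD\bv^n$ is nonnegative in $Q$ and converges to $\bS\cdot\bD\bv$ almost everywhere in $L$. For a subsequence, $\bv^n(t)\to\bv(t)$ in $L^2(\Omega)^3$ for all $t$ outside a set of measure zero, and we consider only such $t$. Then \eqref{EI} follows from \eqref{EIn} by Fatou's lemma.

Let $\bphi\in\mathcal D_{\diver}(\Omega_0)$. By (H2) and \eqref{NSn}, we have $|(\bv^n(t)-\bv_0,\bphi)|\le C(\bphi)\,t^{1/\sigma'}$ for $t<t_0$ and large $n$. The same bound holds for $\bv$. By density, $(\bv(t),\bv_0)\to\|\bv_0\|_2^2$ as $t\to0_+$. Since \eqref{EI} gives $\limsup_{t\to0_+}\|\bv(t)\|_2\le\|\bv_0\|_2$, we conclude that $\|\bv(t)-\bv_0\|_2\to0$.
\end{proof}

\subsection{Completion of the proofs}
For Theorem \ref{T2} we solve \eqref{NSn} with $a^n:=1_{Q\setminus L}$, $\vartheta^n:=\theta$ and $\bg^n:=\bg$, for $n\ge1/\theta$. Conditions (H1)--(H3) hold, and Lemma \ref{L-fluid} gives the result.

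For Theorem \ref{T1} we return to the approximations \eqref{couple}, \eqref{drift}. By Lemma \ref{L-open}(b), $w\le\ell$ almost everywhere in $Q\setminus L$. Lemma \ref{L-dich} and (A4) then give \eqref{dich}. In particular, $\chi<1$ almost everywhere in $Q\setminus L$.

Since $H_n=1$ on $[0,\infty)$, conditions (H1) and (H2) follow from parts (a) and (c) of Lemma \ref{L-open}. Next, $\ell H_n(\theta^n)=w^n-c_l(\theta^n)^++c_s(\theta^n)^-$. Thus \eqref{conw} and the pointwise convergence of $\theta^n$ give (H3) with $a=1-\chi$. Lemma \ref{L-fluid} yields \eqref{sp2}, (iii), (iv), and $\bv=\bo$ almost everywhere in $Q\setminus L$. Together with Lemma \ref{L-open}(a), this proves (i).

Finally, $c_l\theta^+\bv=(w-\ell)\bv$ almost everywhere in $Q$, and $(\bv,\nabla z)=0$ for all $z\in V$. Hence \eqref{heatlim} is the same as \eqref{wheat}, and (ii) holds. \hfill$\Box$

\bigskip

\begin{Remarkno}
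Assumption {\rm (A4)} enters only in the last subsection. Without it, Lemma \ref{L-dich} still shows that liquid at the melting temperature is found only where it was present initially, but we do not identify its motion. We have not addressed uniqueness or the regularity of the interface. It would also be of interest to include viscous heating. This would add a source to \eqref{I1}, and Step 2 in the proof of Lemma \ref{L-dich} would then require the limit of the approximate dissipation to have no absolutely continuous part in the solid.
\end{Remarkno}

\begin{thebibliography}{99}

\bibitem{AD} D.~Albritton and H.~Dong. Regularity properties of passive scalars with rough divergence-free drifts. {\em Arch. Ration. Mech. Anal.}, 247, Paper No.~75, 2023.

\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. {\em Math. Z.}, 183:311--341, 1983.

\bibitem{APR} L.~Ambrosio, A.~C. Ponce, and R.~Rodiac. Critical weak-$L^p$ differentiability of singular integrals. {\em Rev. Mat. Iberoam.}, 36:2033--2072, 2020. arXiv:1810.03924.

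\bibitem{BCD} V.~Barbu, I.~Ciotir, and I.~Danaila. Existence and uniqueness of solution to the two-phase Stefan problem with convection. {\em Appl. Math. Optim.}, 84, 2021.

\bibitem{BDS} D.~Breit, L.~Diening, and S.~Schwarzacher. Solenoidal Lipschitz truncation for parabolic PDEs. {\em Math. Models Methods Appl. Sci.}, 23:2671--2700, 2013. arXiv:1209.6522.

\bibitem{BGSS} M.~Bul\'{\i}\v{c}ek, P.~Gwiazda, E.~S\"uli, and A.~\'Swierczewska-Gwiazda. Analysis of a viscosity model for concentrated polymers. {\em Math. Models Methods Appl. Sci.}, 26:1599--1648, 2016.

\bibitem{Ca} L.~A. Caffarelli. The regularity of free boundaries in higher dimensions. {\em Acta Math.}, 139:155--184, 1977.

\bibitem{CDK1} J.~R. Cannon, E.~DiBenedetto, and G.~H. Knightly. The steady state Stefan problem with convection. {\em Arch. Rational Mech. Anal.}, 73:79--97, 1980.

\bibitem{CDK2} J.~R. Cannon, E.~DiBenedetto, and G.~H. Knightly. The bidimensional Stefan problem with convection: the time dependent case. {\em Comm. Partial Differential Equations}, 8:1549--1604, 1983.

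\bibitem{DF} E.~DiBenedetto and A.~Friedman. Conduction-convection problems with change of phase. {\em J. Differential Equations}, 62:129--185, 1986.

\bibitem{DO} E.~DiBenedetto and M.~O'Leary. Three-dimensional conduction-convection problems with change of phase. {\em Arch. Rational Mech. Anal.}, 123:99--116, 1993.

\bibitem{DRW} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, and J.~Wolf. Existence of weak solutions for unsteady motions of generalized Newtonian fluids. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 9:1--46, 2010.

\bibitem{Du} G.~Duvaut. R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e). {\em C. R. Acad. Sci. Paris S\'er. A}, 276:1461--1463, 1973.

\bibitem{FS} H.~Fujita and N.~Sauer. On existence of weak solutions of the Navier--Stokes equations in regions with moving boundaries. {\em J. Fac. Sci. Univ. Tokyo Sect. I}, 17:403--420, 1970.

\bibitem{FK} T.~Fukao and N.~Kenmochi. Stefan problems with convection governed by Navier--Stokes equations. {\em Adv. Math. Sci. Appl.}, 15:29--48, 2005.

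\bibitem{GZ} I.~G. G\"otz and B.~B. Zaltzman. Nonincrease of mushy region in a nonhomogeneous Stefan problem. {\em Quart. Appl. Math.}, 49:741--746, 1991.

\bibitem{Li} J.-L. Lions. {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, Paris, 1969.

\bibitem{Mo} J.~Moser. A Harnack inequality for parabolic differential equations. {\em Comm. Pure Appl. Math.}, 17:101--134, 1964.

\bibitem{NR} P.~N\"agele and M.~R\r{u}\v{z}i\v{c}ka. Generalized Newtonian fluids in moving domains. {\em J. Differential Equations}, 264:835--866, 2018.

\bibitem{Ne} J.~Neustupa. Existence of a weak solution to the Navier--Stokes equation in a general time-varying domain by the Rothe method. {\em Math. Methods Appl. Sci.}, 32:653--683, 2009.

\bibitem{OL} M.~O'Leary. Analysis of the mushy region in conduction-convection problems with change of phase. {\em Electron. J. Differential Equations}, 1997(4):1--14, 1997.

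\bibitem{RU} J.~F. Rodrigues and J.~M. Urbano. On a three-dimensional convective Stefan problem for a non-Newtonian fluid. In {\em Applied Nonlinear Analysis}, pages 457--468. Kluwer/Plenum, New York, 1999.

\bibitem{Zh} Q.~S. Zhang. A strong regularity result for parabolic equations. {\em Comm. Math. Phys.}, 244:245--260, 2004.

\end{thebibliography}
\end{document}
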